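\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Thick vortex rings]{The Fraenkel--Norbury Family Beyond the Perturbative Regime: Nondegeneracy, Uniqueness, and Stability of Thick Vortex Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady vortex rings of Fraenkel and Norbury are known to be unique only near Hill's vortex and in the limit of thin cores. We prove that a ring of Morse index one is nondegenerate whenever the fluid passes through its center at least twice as fast as the ring travels. The proof uses no small parameter, no approximate profile and no numerical input. It follows that the branch issuing from Hill's vortex has no fold and no bifurcation until this speed ratio has dropped from $5/2$ to $2$. We also show that the energy maximizer with prescribed impulse and circulation is unique and orbitally stable, up to the first appearance of an index-one ring with ratio at most $2$. Uniqueness along the rest of the family remains open.
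\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Vortex rings are the basic traveling waves of the three-dimensional Euler equations. For axisymmetric flows without swirl, put $y=r^2/2$ and $\Pi=\{(y,z):y>0\}$. The relative vorticity $\xi=\omega^\theta/r$ and the Stokes stream function $\psi$ satisfy
\begin{equation}\label{euler}
\partial_t\xi+\psi_y\xi_z-\psi_z\xi_y=0,\qquad \cL\psi=\xi,\qquad \cL=-\partial_y^2-a(y)\partial_z^2,\quad a(y)=\frac1{2y}.
\end{equation}
The rings on which $\xi$ is constant form the Fraenkel--Norbury family. According to Norbury's computations \cite{No73}, it runs from Hill's spherical vortex to the thin rings of \cite{Fra70}.

Abe, Jeong, Qin and Zhan \cite{AJQZ} recently proved uniqueness and stability at the two ends of an analogous planar family, and they point to the Fraenkel--Norbury family as a case where a unified theory is missing. Their arguments, like all the known ones for rings, diagonalize the linearized operator at an explicit limiting profile. Here we treat rings whose shape is unknown and which are not close to any explicit solution.

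\subsection{Existence of vortex rings}

Integrals over $\Pi$ are taken with respect to $dy\,dz=r\,dr\,dz$. As in \cite{Ni,AF86}, we also regard functions on $\Pi$ as functions of $x=(x',z)\in\R^4\times\R$ with $|x'|=r$. Then
\begin{equation}\label{five}
\psi=\cG\xi=yv,\qquad v=\frac1{4\pi^2}|x|^{-3}*\xi,\qquad -\Delta_{\R^5}v=2\xi .
\end{equation}
Up to constant factors, the circulation, impulse and energy are
\[
\Gamma(\xi)=\int_\Pi\xi,\qquad P(\xi)=\int_\Pi y\xi,\qquad E(\xi)=\frac12\int_\Pi\xi\,\cG\xi .
\]
The variational problem of Friedman and Turkington \cite{FT81} is
\begin{equation}\label{FT}
\text{maximize }E(\xi)\quad\text{subject to}\quad 0\le\xi\le\lambda,\quad P(\xi)=\mu,\quad\Gamma(\xi)\le\nu .
\end{equation}
Let $S_{\mu,\nu,\lambda}$ be its set of maximizers. After scaling, the problem depends only on $\kappa=\lambda^2\mu^3/\nu^5$. For $\kappa\le\kappa_H=9/500$, Riesz's inequality in $\R^5$ shows that the maximizer is Hill's vortex.

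A function is \emph{Steiner symmetric} if it is even in $z$ and nonincreasing for $z>0$. By a \emph{ring} we mean a nonzero Steiner symmetric $\xi$ of finite impulse with
\[
\xi=\lambda\one_{\{\cG\xi>Wy+\gamma\}}\qquad\text{for some }\lambda,W,\gamma>0 .
\]
It solves \eqref{euler} by traveling with speed $W$. We always rescale to $\lambda=W=1$. The remaining parameter is the \emph{flux} $k=\lambda\gamma/W^2$, and
\begin{equation}\label{ring}
\xi=\one_\Omega,\qquad\Omega=\{\Psi>0\},\qquad\Psi=\psi-y-k .
\end{equation}
For $k=0$, the only nontrivial finite-energy solution is Hill's vortex, up to translation \cite{AF86}. It is given by
\begin{equation}\label{hill}
v_H=\tfrac52-\tfrac15|x|^2\quad(|x|\le b),\qquad v_H=b^3|x|^{-3}\quad(|x|\ge b),\qquad b^2=\tfrac{15}2 .
\end{equation}

Let $H$ be the completion of $C_c^\infty(\Pi)$ for the norm $\|\phi\|^2=\int_\Pi(\phi_y^2+a\phi_z^2)$. Let $\Sigma=\{\Psi=0\}$, and let $m$ be the measure $ds/|\nabla\Psi|$ on $\Sigma\cap\{\nabla\Psi\ne0\}$, where $ds$ and $\nabla$ refer to the $(y,z)$-plane. The linearization of \eqref{ring} is $\cL\phi=\phi\,m$, with quadratic form
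\[
Q(\phi)=\|\phi\|^2-\int\phi^2\,dm .
\]
A ring has \emph{index one} if $Q$ is not negative definite on any two-dimensional subspace of $C_c^\infty(\Pi)$. It is \emph{nondegenerate} if $\nabla\Psi\neq0$ on $\Sigma$ and every solution $\phi\in H$ of $\cL\phi=\phi\,m$ is a multiple of $\psi_z$.

Define the \emph{action} and the mountain pass level by
\[
A_k(\xi)=P(\xi)+k\Gamma(\xi)-E(\xi),\qquad A_k^*(\xi)=\max_{s>0}A_k\big(\xi(\cdot/s)\big),\qquad c(k)=\inf A_k^*(\xi).
\]
Dilations act on the variable $x$, and the infimum is over nonzero $\xi$ with $0\le\xi\le1$ and $P+\Gamma<\infty$. Existence of rings is classical \cite{FB74,Ni,FT81}. We prove the following version because we need the index.

\begin{theorem}[Existence]\label{t:exist}
For each $k>0$ the level $c(k)$ is positive and attained. After a dilation and an axial translation, every minimizer is a ring of index one with flux $k$ and action $c(k)$.
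\end{theorem}

We call these rings \emph{ground states}.

\subsection{Main results: nondegeneracy, uniqueness, and stability}

The fluid velocity on the axis is
\[
u(z)=\psi_y(0,z)=v(0,z).
\]
We call a ring \emph{thick} if $u(0)>2W$. By Bernoulli's law, this means that the pressure at the center of the ring is lower than the pressure at infinity. For Hill's vortex $u(0)=\frac52W$.

\begin{theorem}[Nondegeneracy]\label{t:nondeg}
Every ring of index one with $u(0)\ge2W$ is nondegenerate.
\end{theorem}

This allows us to follow the family away from Hill's vortex. Continuity of a curve of rings refers to $v\in C^1(\R^5)$.

\begin{theorem}[The branch from Hill's vortex]\label{t:curve}
There are $k_1\in(0,\infty]$ and a continuous curve $(\xi_k)_{0<k<k_1}$ of thick rings of index one, where $\xi_k$ has flux $k$, with the following properties.
\begin{enumerate}
\item[(i)] The ring $\xi_k$ tends to Hill's vortex as $k\to0$. Every ring close enough to $\xi_k$, with flux close enough to $k$, lies on the curve.
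\item[(ii)] If $k_1<\infty$, the curve converges as $k\to k_1$ to a nondegenerate ring with $u(0)=2W$.
\item[(iii)] If $\xi$ is a ring of index one that is not on the curve, then there is a ring of index one with $u(0)\le2W$ whose flux and action are at most those of $\xi$.
\end{enumerate}
\end{theorem}

By (iii), only rings that are not thick can obstruct uniqueness. Accordingly we set
\[
k_*=\sup\{k:\ \text{every ring of index one with flux}\le k\text{ and action}\le c(k)\text{ is thick}\}.
\]

\begin{theorem}[Uniqueness]\label{t:unique}
We have $0<k_*\le k_1$, and for $0<k<k_*$ the ring $\xi_k$ is the only ground state of flux $k$. The function $k\mapsto P(\xi_k)^3/\Gamma(\xi_k)^5$ maps $(0,k_*)$ homeomorphically onto an interval $(\kappa_H,\kappa_*)$. For $\kappa_H<\kappa<\kappa_*$, the set $S_{\mu,\nu,\lambda}$ consists of the axial translates of a single rescaled ring $\xi_k$.
\end{theorem}

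Put $\|f\|_X=\|f\|_{L^1(\Pi)}+\|f\|_{L^2(\Pi)}+\|yf\|_{L^1(\Pi)}$.

\begin{theorem}[Stability]\label{t:stable}
Let $\kappa_H<\kappa<\kappa_*$ and $\bar\xi\in S_{\mu,\nu,\lambda}$. For each $\varepsilon>0$ there is $\delta>0$ with the following property. If $\zeta_0\ge0$, $(1+r)\zeta_0\in L^\infty$ and $\|\zeta_0-\bar\xi\|_X\le\delta$, then the solution of \eqref{euler} with data $\zeta_0$ satisfies
\[
\inf_{z_0\in\R}\|\zeta(t)-\bar\xi(\cdot,\cdot+z_0)\|_X\le\varepsilon\qquad\text{for all }t\in\R .
\]
\end{theorem}

These results do not settle the whole family. Theorem \ref{t:nondeg} says nothing when $u(0)<2W$. We prove no numerical lower bound for $k_*$, and we do not prove that $k_*=k_1$.

The following heuristic, which is not used below, indicates how much of the family is thick. Norbury labels his rings by the ratio $\alpha\in(0,\sqrt2]$ of the mean core radius to the ring radius. Kelvin's thin-ring formula gives $u(0)/W\approx2\pi/(\log(8/\alpha)-\frac14)$, which equals $2$ at $\alpha\approx0.27$. So the thick rings should fill about four fifths of that interval.

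\subsection{Related works}

\subsubsection{The two ends of the family}
Norbury \cite{No72} constructed rings near Hill's vortex. Amick and Fraenkel proved uniqueness of Hill's vortex \cite{AF86}, and of nearby rings for sufficiently small flux \cite{AF88}. The corresponding stability theorems are in \cite{Choi,CQZZ}, and Radu and Stevenson \cite{RS} use this local uniqueness to construct smooth and swirling rings. For sufficiently thin rings, uniqueness and stability are proved in \cite{CQYZZ,CLQZZ}. All these results, except those on Hill's vortex itself, require a small parameter.

\subsubsection{Global continuation}
Global branches of rings are studied by Amick and Turner \cite{AT} and by Qin and Zhan \cite{QZ}. Continuation arguments do not by themselves exclude folds or secondary bifurcations. Theorem \ref{t:curve} excludes both on the thick part of the branch.

\subsubsection{Nondegeneracy without an explicit profile}
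Del Pino, Musso and Wei \cite{DMW} proved nondegeneracy of a planar Sadovskii patch with computer assistance. Playing Courant's nodal theorem against Poho\v zaev identities is an idea of Lin \cite{Lin}; see also Frank and Lenzmann \cite{FL}. Cao, Wang and Wang \cite{CWW} apply it to planar vortex patches in bounded domains. Those planar arguments rely on translation invariance in both directions, which rings lack.

\subsection{Main ideas and difficulties}

The difficulty is to exclude an even solution $\phi$ of the linearized equation. Let $g(z)=\phi_y(0,z)$ be the corresponding variation of the axial velocity, and let $q=\int g\,dz$ be the variation of the circulation. Scaling invariance and Courant's theorem show that $g$ changes sign once on $z>0$. With the normalization that $g$ is negative near $0$, they also give $q\le0$. A radial translation is not a symmetry, and it produces the identity
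\begin{equation}\label{idea}
\int_\R(u-1)\,g\,dz=-\int_\Pi a'(y)\,\phi\,\psi_{zz}.
\end{equation}
The sign pattern of $\phi$ does not directly determine the sign of either side.

We therefore apply Courant's theorem to the entire pencil $\phi+t\psi_z$. This shows that $g/|u'|$ is \emph{monotone}, which makes the left side of \eqref{idea} smaller than $(u(0)/2-1)q$. For the right side we introduce the potential $\tau$ of the Wronskian of $\phi$ and $\psi_z$. It is essentially a linearized flow force function, a tool from the theory of water waves \cite{Lok}. It obeys a maximum principle, so $\tau\le0$, and the right side of \eqref{idea} equals $-\frac12\int\tau/y^2\ge0$. The two bounds are incompatible when $u(0)\ge2$. For thinner rings one would need a quantitative lower bound on $-\int\tau/y^2$, which we do not have.

\subsection{Organization of the paper}
Section \ref{s2} contains regularity, compactness and the proof of Theorem \ref{t:exist}. Theorem \ref{t:nondeg} is proved in \S\ref{s3} and Theorem \ref{t:curve} in \S\ref{s4}. Sections \ref{s5} and \ref{s6} prove Theorems \ref{t:unique} and \ref{t:stable}.

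\section{Properties of variational solutions}\label{s2}

\subsection{Stream function estimates}

Let $0\le\xi\le1$ and $P(\xi)\le M$. Since $\int_{\R^5}\xi\,dx=4\pi^2P(\xi)$, formula \eqref{five} shows that $v$ is bounded in $C^1(\R^5)$ and that $\nabla v$ is log-Lipschitz, with constants depending only on $M$. Moreover, for $L\ge1$,
\begin{equation}\label{vbound}
E(\xi)\le CP(\xi)^{7/5},\qquad v(x)\le C\Big(\int_{B_L(x)}\xi\,dx\Big)^{2/5}+CML^{-3}.
\end{equation}

\begin{lemma}\label{l:decay}
If in addition $\xi\ne0$ is Steiner symmetric, then $v_z<0$ for $z>0$, and $v(x)\to0$ as $|x|\to\infty$ at a rate depending only on $M$.
\end{lemma}

\begin{proof}
The first claim follows by reflecting \eqref{five} in horizontal hyperplanes. Let $|x|\ge10L$. Rotating $B_L(x)$ about the axis, or translating it toward $z=0$, we find at least $c|x|/L$ disjoint balls, each carrying at least as much mass as $B_L(x)$. Thus $\int_{B_L(x)}\xi\le CML/|x|$. Now use \eqref{vbound}, letting $|x|\to\infty$ and then $L\to\infty$.
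\end{proof}

For a ring, it follows that $\Sigma$ is a null set and that $\Omega\subset\{v>1\}\cap\{yv>k\}$ is relatively compact in $\Pi$.

Let $D=2y\partial_y+z\partial_z$ be the generator of dilations. The kernel $G$ of $\cG$ is symmetric, positive, and homogeneous of degree one. Hence $\int\xi\,D\psi=E$. On the other hand, $\int_\Omega D\Psi=-3\int_\Omega\Psi=-3(2E-P-k\Gamma)$ and $D\Psi=D\psi-2y$. Every ring therefore satisfies
\begin{equation}\label{poho}
N(\xi):=5P+3k\Gamma-7E=0,\qquad A_k(\xi)=\tfrac27P+\tfrac47k\Gamma .
\end{equation}

\subsection{Regularity of the free boundary}

Singular free boundary points are unstable, as in the work of Monneau and Weiss \cite{MW}. In our setting there is a short proof.

\begin{lemma}\label{l:reg}
If a ring has index one, then $\nabla\Psi\ne0$ on $\Sigma$. In particular $\Sigma=\partial\Omega$ is a finite union of $C^{1,\alpha}$ closed curves.
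\end{lemma}

\begin{proof}
Suppose that $\Psi$ and $\nabla\Psi$ vanish at $x_0$. Then $x_0=(y_0,0)$ by Lemma \ref{l:decay}. Write $\Omega=\{|z|<\beta(y)\}$ with $\beta$ continuous, so that $\beta(y_0)=0$. We claim that $m$ gives infinite mass to each neighborhood of $x_0$.

If $\beta=0$ near $y_0$, then $\cL\Psi=0$ and $\Psi\le0$ near $x_0$, and the strong maximum principle contradicts $\Psi_z<0$. If $\beta>0$ on a one-sided neighborhood of $y_0$, its graph meets every small circle about $x_0$. At distance $\rho$ from $x_0$ we have $|\nabla\Psi|\le C\rho\log(1/\rho)$, and the claim follows since $\int_0d\rho/(\rho\log(1/\rho))=\infty$.

In the remaining case, each neighborhood of $x_0$ contains infinitely many components $\Omega_j$ of $\Omega$. Let $\Sigma_j=\partial\Omega_j\cap\{z\neq0\}$. Test $\cL\Psi=1$ in $\Omega_j$ with $\min(\Psi/\varepsilon,1)$ and let $\varepsilon\to0$. This gives $\int_{\Sigma_j}|\nabla\Psi|\,ds\le C|\Omega_j|$. Also $|\Omega_j|\le C\,\mathrm{length}(\Sigma_j)^2$. The Cauchy--Schwarz inequality gives $m(\Sigma_j)\ge c>0$, and the claim follows again.

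Consequently there are annuli about $x_0$, of arbitrarily small outer radius, with arbitrarily large $m$-mass. A cutoff function equal to $1$ on such an annulus can be chosen with $\|\chi\|\le C$. We obtain two cutoffs with disjoint supports and $Q(\chi)<0$, which contradicts the index assumption.
\end{proof}

\begin{lemma}[Compactness]\label{l:compact}
Let $\xi_n$ be rings of index one with bounded action and fluxes $k_n\to k<\infty$. Then the cores are uniformly bounded, and along a subsequence $v_n\to v$ in $C^1(\R^5)$ and $\xi_n\to\xi$ a.e. If $k>0$, the limit is a ring of index one with flux $k$. If $k=0$, then $v=v_H$.
\end{lemma}

\begin{proof}
By \eqref{poho} the impulses are bounded. By Lemma \ref{l:decay} the sets $\{v_n\ge1\}$, which contain the cores, lie in a fixed ball. So a subsequence converges in $C^1$ to a function $v$ with $\max v\ge1$, generated by a nonzero Steiner symmetric $\xi$. The set $\{v=1+k/y\}$ is null by Lemma \ref{l:decay}. Hence $\xi_n\to\xi$ a.e., and \eqref{ring} holds in the limit. For $k=0$ we apply the uniqueness of Hill's vortex \cite{AF86}. For $k>0$, the measures $m_n$ converge weakly to $m$ on the open set $\{\nabla\Psi\ne0\}$. A two-dimensional negative subspace for $Q$ would thus be one for $Q_n$ when $n$ is large.
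\end{proof}

\subsection{Ground states}

We have $A_k(\xi(\cdot/s))=Ps^5+k\Gamma s^3-Es^7$. This function of $s>0$ has a single critical point, which is a nondegenerate maximum, and it is positive up to that point. The maximum is at $s=1$ exactly when $N(\xi)=0$. Near such a $\xi$,
\begin{equation}\label{Astar}
A_k^*=A_k+O(N^2).
\end{equation}
Note also that $A_k^*$ is a continuous function of $(P,\Gamma,E)$, strictly increasing in $P$ and $\Gamma$ and strictly decreasing in $E$.

\begin{proof}[Proof of Theorem \ref{t:exist}]
Steiner symmetrization preserves $P$ and $\Gamma$. It strictly increases $E$ unless $\xi$ is a translate of its symmetrization, because $G$ is strictly decreasing in $|z-z'|$; the proof is that of \cite[Proposition 2.2]{AJQZ}. We may therefore take a Steiner symmetric minimizing sequence with $N=0$. Along it, $A_k=\frac27P+\frac47k\Gamma$, so $P$ and $\Gamma$ are bounded. The inequalities $5P\le7E\le CP^{7/5}$ bound $P$ and $E$ from below. By Lemma \ref{l:decay}, $E$ passes to the weak-$*$ limit, while $P$ and $\Gamma$ are lower semicontinuous. So $c(k)>0$ is attained.

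Let $\xi$ be a minimizer, translated to be Steiner symmetric and dilated so that $N(\xi)=0$. We use
\begin{equation}\label{expand}
A_k(\xi+\eta)=A_k(\xi)-\int\Psi\eta-E(\eta).
\end{equation}
Taking $\eta=\varepsilon(\xi'-\xi)$ in \eqref{Astar} and \eqref{expand} gives $\int\Psi(\xi'-\xi)\le0$ for every admissible $\xi'$. Since $\Sigma$ is null, \eqref{ring} follows.

Suppose that $Q$ is negative definite on a two-dimensional space $Y\subset C_c^\infty(\Pi)$. By monotone convergence, there is a smooth cutoff $0\le\theta\le1$, compactly supported in $\{\nabla\Psi\ne0\}$, with $\|\phi\|^2<\int\theta\phi^2\,dm$ for all $\phi\in Y\setminus\{0\}$. Choose such a $\phi$ with
\[
\int\theta\phi\,(5y+3k-7\psi)\,dm=0,
\]
and put $\eta_\varepsilon=\one_{\{\Psi+\varepsilon\theta\phi>0\}}-\xi$. Then $\eta_\varepsilon/\varepsilon\rightharpoonup\theta\phi\,m$, and $E(\eta_\varepsilon)=O(\varepsilon^{7/5})$ by \eqref{vbound}. Hence $N(\xi+\eta_\varepsilon)=o(\varepsilon)$. Furthermore,
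\[
-\int\Psi\eta_\varepsilon=\frac{\varepsilon^2}2\int\theta^2\phi^2\,dm+o(\varepsilon^2),\qquad
E(\eta_\varepsilon)\ge\varepsilon\int\eta_\varepsilon\phi-\frac{\varepsilon^2}2\|\phi\|^2 .
\]
By \eqref{Astar} and \eqref{expand},
\[
A_k^*(\xi+\eta_\varepsilon)\le c(k)+\frac{\varepsilon^2}2\Big(\|\phi\|^2-\int(2\theta-\theta^2)\phi^2\,dm\Big)+o(\varepsilon^2).
\]
Since $2\theta-\theta^2\ge\theta$, the right side is less than $c(k)$ for small $\varepsilon$. This is a contradiction.
\end{proof}

\section{Nondegeneracy of the linearized operator}\label{s3}

\subsection{The kernel and its nodal domains}

Consider a solution of \eqref{ring} that is even in $z$, has $\Omega$ relatively compact in $\Pi$, and has $\nabla\Psi\ne0$ on $\Sigma$. The operator $K\phi=\cG(\phi\,m)$ is compact, self-adjoint and nonnegative on $H$. Its nonzero eigenvalues $\Lambda_1\ge\Lambda_2\ge\cdots$ are those of the integral operator with kernel $G$ on $L^2(m)$. Since $G>0$, the eigenvalue $\Lambda_1$ is simple, and its eigenfunction $e_1$ is positive and even. Having index one means that $\Lambda_2\le1$.

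Let $Z=\ker(I-K)$. Elements of $Z$ are single layer potentials on $C^{1,\alpha}$ curves with H\"older densities. They are therefore locally Lipschitz, and analytic off $\Sigma$. Since $\nabla\one_\Omega=\nabla\Psi\,m$, we have $\psi_z\in Z$. As $\psi_z$ is odd, $\Lambda_1>1$.

If $\phi\in Z$ vanishes on an open set, then $\phi=0$. Indeed, $\phi$ vanishes on a component of $\Pi\setminus\Sigma$, and hence on the curves bounding it. Then $\cL\phi=0$ across these curves, and we can pass to the adjacent components.

\begin{lemma}\label{l:nodal}
Assume that $\Lambda_2\le1$.
\begin{enumerate}
\item[(i)] The odd elements of $Z$ are the multiples of $\psi_z$, and $\psi_z<0$ for $z>0$.
\item[(ii)] For $\phi\in Z\setminus\{0\}$, each of the sets $\{\phi>0\}$ and $\{\phi<0\}$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
On $e_1^\perp$ we have $Q\ge0$, with equality exactly on $Z$.

(i) Odd functions lie in $e_1^\perp$. If $\phi\in Z\setminus\{0\}$ is odd, then $Q(|\phi|\operatorname{sgn}z)=0$, so $|\phi|\operatorname{sgn}z\in Z$. By the strong maximum principle, $|\phi|>0$ for $z>0$. Two such functions cannot be orthogonal in $L^2(m)$, so the odd part of $Z$ is one-dimensional. The sign of $\psi_z$ is negative because $\psi>0$ and $\psi\to0$ as $z\to\infty$.

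(ii) This is Courant's argument. Being orthogonal to $e_1$, the function $\phi$ takes both signs. Suppose that it has three nodal domains $D_1,D_2,D_3$. The functions $\phi\one_{D_i}$ belong to $H$, and $Q$ vanishes on their span. Some nonzero combination of the first two lies in $e_1^\perp$, and hence in $Z$. It vanishes on $D_3$, which is impossible.
\end{proof}

For the rest of this section we fix a ring of index one, and we suppose that there is a nonzero even $\phi\in Z$. By Lemmas \ref{l:reg} and \ref{l:nodal}(i), Theorem \ref{t:nondeg} amounts to showing that then $u(0)<2$. Put
\[
f=\phi/y,\qquad g(z)=f(0,z),\qquad q=\int\phi\,dm,\qquad p=\int y\phi\,dm .
\]
In $\R^5$, both $v$ and $f$ are Newtonian potentials of compactly supported measures that stay away from the axis. They are smooth near the axis, and their derivatives of order $j$ are $O(|x|^{-3-j})$ at infinity. By \eqref{five},
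\[
g(z)=\int\frac{y'\phi(y',z')}{(2y'+(z-z')^2)^{3/2}}\,dm(y',z').
\]
Therefore
\begin{equation}\label{moments}
\int_\R g\,dz=q,\qquad\lim_{z\to\infty}z^3g(z)=p .
\end{equation}
The function $g$ is even and analytic. It is not identically zero, since an axisymmetric harmonic function is determined near the axis by its values on the axis. The same integral formula for $u$, together with Steiner symmetry, shows that $u'<0$ for $z>0$.

\subsection{Monotonicity on the axis}

\begin{lemma}\label{l:scaling}
We have $p+2kq=0$.
\end{lemma}

\begin{proof}
Let $w=D\psi-4\psi\in H$. Since $\cL D=(D+4)\cL$, we have $\cL w=D\one_\Omega=(D\Psi)\,m$. On $\Sigma$ we have $\psi=y+k$, so $D\Psi=w+2y+4k$ there. Test the equation for $w$ with $\phi$, test the equation for $\phi$ with $w$, and subtract. This gives $\int(2y+4k)\phi\,dm=0$.
\end{proof}

\begin{proposition}\label{p:axis}
After replacing $\phi$ by $-\phi$ if necessary, the function $h=g/|u'|$ is nondecreasing on $(0,\infty)$ and takes both signs. Moreover $q\le0$.
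\end{proposition}

\begin{proof}
For each $t\in\R$, the function $\phi+t\psi_z$ is a nonzero element of $Z$, and $(\phi+t\psi_z)/y$ equals $g+tu'$ on the axis. By Lemma \ref{l:nodal}(ii) and the Jordan curve theorem,
\begin{equation}\label{four}
g+tu'\ \text{ cannot take alternating signs at four consecutive points of }\R .
\end{equation}

If $g\ge0$, then $q>0$ and $p\ge0$ by \eqref{moments}, contradicting Lemma \ref{l:scaling}. The same holds for $-g$, so $g$ changes sign. By evenness and \eqref{four} with $t=0$, it changes sign only once on $(0,\infty)$, say at $z_0$. Choose the sign of $\phi$ so that $g\le0$ on $[0,z_0]$ and $g\ge0$ on $[z_0,\infty)$. Then $p\ge0$, and so $q\le0$. Fix $0<z_-<z_0<z_+$ with $h(z_-)<0<h(z_+)$.

For $z>0$, the function $g+tu'$ has the sign of $h(z)-t$ at $z$, and the sign of $h(z)+t$ at $-z$. Suppose that $0<z_1<z_2$ and $h(z_1)>t>h(z_2)$, where we may take $t\ne0$.
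\begin{itemize}
\item If $t>0$, then $z_1>z_0$, and the signs at $-z_+<z_-<z_1<z_2$ are $+,-,+,-$.
\item If $t<0$, then $z_2<z_0$, and the signs at $-z_-<z_1<z_2<z_+$ are $-,+,-,+$.
\end{itemize}
Both cases contradict \eqref{four}.
\end{proof}

We keep this normalization of $\phi$ and the points $z_\pm$.

\subsection{The Wronskian potential}

Since $\phi$ and $\psi_z$ solve the same equation, $\phi\,\cL\psi_z-\psi_z\,\cL\phi=0$ in the sense of distributions. Hence there is a locally Lipschitz function $\tau$ on $\Pi$ with
\begin{equation}\label{tau}
\tau_y=a\,(\psi_z\phi_z-\phi\,\psi_{zz}),\qquad\tau_z=\phi\,\psi_{zy}-\psi_z\phi_y .
\end{equation}
In the variables $(r,z)$ these equations read
\[
\tau_r=\tfrac14r^3(v_zf_z-fv_{zz}),\qquad\tau_z=\tfrac14r^3(fv_{zr}-v_zf_r).
\]
Thus $\tau$ is constant on the axis, and we take this constant to be $0$. Then $\tau$ is even in $z$. Integration from the axis along circles $|x|=\text{const}$ gives
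\begin{equation}\label{taubound}
|\tau|\le Cy^2(1+|x|)^{-8}.
\end{equation}

\begin{proposition}\label{p:tau}
We have $\tau\le0$ in $\Pi$.
\end{proposition}

\begin{proof}
We first consider the line $z=0$. Suppose that $\phi(y_1,0)>0>\phi(y_2,0)$ with $y_1<y_2$. The sets $\{\phi>0\}$ and $\{\phi<0\}$ are connected and symmetric in $z$. Folding paths by $z\mapsto|z|$, we obtain two paths in the closed quadrant. One joins $(y_1,0)$ to $(0,z_+)$ with $f>0$. The other joins $(y_2,0)$ to $(0,z_-)$ with $f<0$. Their endpoints interlace on the boundary of the quadrant, so the paths meet, which is absurd. Hence there is $y_0\in[0,\infty]$ such that $\phi(y,0)\le0$ for $y<y_0$ and $\phi(y,0)\ge0$ for $y>y_0$.

Off the finite set $\Sigma\cap\{z=0\}$, we have $\tau_y(y,0)=-a\phi\,\psi_{zz}$ and $\psi_{zz}(y,0)\le0$. So $\tau(\cdot,0)$ is nonincreasing on $(0,y_0)$ and nondecreasing on $(y_0,\infty)$. It tends to $0$ at both ends by \eqref{taubound}. Therefore $\tau(\cdot,0)\le0$.

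In the open quadrant $\{y>0,\ z>0\}$, the function $\sigma=-\phi/\psi_z$ is locally Lipschitz, and \eqref{tau} becomes
\[
\tau_y=-a\psi_z^2\,\sigma_z,\qquad\tau_z=\psi_z^2\,\sigma_y .
\]
Eliminating $\sigma$ shows that $\tau$ is a weak solution of
\[
\partial_y\Big(\frac{\tau_y}{a\psi_z^2}\Big)+\partial_z\Big(\frac{\tau_z}{\psi_z^2}\Big)=0 .
\]
This equation is locally uniformly elliptic in the open quadrant, including across $\Sigma$. The function $\tau$ is nonpositive on the boundary of the quadrant and tends to $0$ at infinity. If it were positive somewhere, it would have a positive interior maximum. The strong maximum principle excludes this.
\end{proof}

\begin{lemma}[Radial force balance]\label{l:force}
We have
\[
\int_\R(u-1)\,g\,dz=-\frac12\int_\Pi\frac\tau{y^2}.
\]
\end{lemma}

\begin{proof}
Differentiating $\cL\psi=\one_\Omega$ in $y$ gives
\[
\cL\psi_y=(\psi_y-1)\,m+a'\psi_{zz}.
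\]
Apply Green's formula to $\phi$ and $\psi_y$. On the axis we have $\phi=0$, $\phi_y=g$ and $\psi_y=u$. The boundary terms at infinity vanish by the decay of $v$ and $f$. Thus
\[
-\int_\R ug\,dz=\int_\Pi(\phi\,\cL\psi_y-\psi_y\,\cL\phi)=-q+\int_\Pi a'\phi\,\psi_{zz}.
\]
In view of \eqref{moments}, this is \eqref{idea}. Next we use $a'=-a/y$, integrate by parts in $z$, and then integrate by parts in $y$ with the help of \eqref{taubound}:
\[
2\int_\Pi a'\phi\,\psi_{zz}=\int_\Pi\frac ay(\psi_z\phi_z-\phi\,\psi_{zz})=\int_\Pi\frac{\tau_y}y=\int_\Pi\frac\tau{y^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nondeg}]
Put $u_0=u(0)$, and let $\bar z>0$ satisfy $u(\bar z)=u_0/2$. Since $u$ decreases from $u_0$ to $0$,
\[
\int_0^\infty\Big(u-\frac{u_0}2\Big)|u'|\,dz=0 .
\]
By Proposition \ref{p:axis}, $h$ is nondecreasing and nonconstant. Therefore
\[
\int_0^\infty\Big(u-\frac{u_0}2\Big)g\,dz=\int_0^\infty\big(u-u(\bar z)\big)\big(h-h(\bar z)\big)|u'|\,dz<0 .
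\]
Together with Proposition \ref{p:tau} and Lemma \ref{l:force}, this gives
\[
0\le\int_\R(u-1)\,g\,dz<\Big(\frac{u_0}2-1\Big)q .
\]
As $q\le0$, we conclude that $u_0<2$.
\end{proof}

\section{Continuation from Hill's vortex}\label{s4}

\subsection{Local continuation}

\begin{proposition}\label{p:local}
Let $\xi$ be a nondegenerate ring of index one with flux $\bar k$. For $k$ near $\bar k$ there is exactly one ring of flux $k$ that is $C^1$-close to $\xi$. It has index one and depends continuously on $k$. Along this curve,
\begin{equation}\label{dA}
0<\frac{d}{dk}A_k=\Gamma\le\frac7{4k}A_k .
\end{equation}
\end{proposition}

\begin{proof}
Choose a smooth vector field $X$ near $\Sigma$, equivariant under $z\mapsto-z$, with $X\cdot\nabla\Psi<0$. Its flow $\Phi_t$ gives $C^1$ coordinates $(x,t)\in\Sigma\times(-\delta,\delta)$ near $\Sigma$, with a continuous Jacobian $j>0$. For a small even $\rho\in C(\Sigma)$, put $x_\rho=\Phi_{\rho(x)}(x)$. Let $\Omega_\rho$ be the corresponding perturbation of $\Omega$, and set
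\[
\Psi_{\rho,k}=\cG\one_{\Omega_\rho}-y-k,\qquad F(\rho,k)(x)=\Psi_{\rho,k}(x_\rho).
\]
We have $|x_\rho-x'_{\rho'}|\ge c|x-x'|$ for all small $\rho,\rho'$. The kernel $G$ has a logarithmic singularity, and $\nabla\Psi_{\rho,k}$ depends continuously on $\rho$ in the uniform norm. Hence $F$ is a $C^1$ map on the even functions in $C(\Sigma)$, with
\[
D_\rho F\,\dot\rho\,(x)=\dot\rho(x)\,X\cdot\nabla\Psi_{\rho,k}(x_\rho)+\int_\Sigma G(x_\rho,x'_\rho)\,j(x',\rho(x'))\,\dot\rho(x')\,ds(x').
\]
At $(0,\bar k)$ this equals $-\varphi+\cG(\varphi\,m)$, where $\varphi=|\nabla\Psi|\,j\dot\rho$. It is a Fredholm operator of index zero, and it is injective on even functions by nondegeneracy. The implicit function theorem gives a unique small solution $\rho(k)$ of $F=0$, of class $C^1$ in $k$.

The function $\Psi_{\rho(k),k}$ is $C^1$-close to $\Psi$ and decreases along the flow lines of $X$. So its positivity set is $\Omega_{\rho(k)}$, and \eqref{ring} holds. Conversely, every nearby ring has the form $\one_{\Omega_\rho}$ with $F(\rho,k)=0$.

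Transported to $\Sigma$, the operator $K$ depends continuously on $k$ in the Hilbert--Schmidt norm. So the inequalities $\Lambda_1>1>\Lambda_3$ persist. Since $\psi_z$ always has eigenvalue $1$, we get $\Lambda_2=1$. The new solutions thus have index one, and they are Steiner symmetric by Lemma \ref{l:nodal}(i).

Finally, apply \eqref{expand} with $\eta=\one_{\Omega_{\rho(k')}}-\one_{\Omega_{\rho(k)}}$. Both $\int\Psi\eta$ and $E(\eta)$ are $o(|k'-k|)$, so the derivative of the action is $\Gamma$. The upper bound in \eqref{dA} follows from \eqref{poho}.
\end{proof}

\subsection{Uniqueness near Hill's vortex}

The next statement goes back to Amick and Fraenkel \cite{AF88}. We give a short proof in the form we need.

\begin{lemma}\label{l:hill}
There is $\delta>0$ such that, for $0<k<\delta$, at most one ring of flux $k$ satisfies $\|v-v_H\|_{C^1}<\delta$.
\end{lemma}

\begin{proof}
Otherwise there are distinct rings $\xi_n,\xi_n'$ with a common flux $k_n\to0$ and with $v_n,v_n'\to v_H$ in $C^1$. Put
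\[
\varepsilon_n=\|v_n-v_n'\|_\infty,\qquad\zeta_n=\frac{v_n-v_n'}{\varepsilon_n},\qquad\eta_n=\frac{\xi_n-\xi_n'}{\varepsilon_n},\qquad V_n=v_n-1-\frac{k_n}y .
\]
Then $-\Delta\zeta_n=2\eta_n$ and $|\eta_n|\le\varepsilon_n^{-1}\one_{T_n}$, where $T_n=\{|V_n|\le\varepsilon_n\}\subset B_{2b}(0)$. For large $n$, formula \eqref{hill} gives the following in $B_{2b}(0)$.
\begin{itemize}
\item If $|z|\ge b/2$, then $|\partial_zV_n|\ge c$.
\item If $|z|\le b/2\le r$, then $\partial_rV_n\le-c$.
\item If $|z|,r\le b/2$, then $v_n-1$ is comparable to $1$. So $T_n$ lies where $r$ is comparable to $\sqrt{k_n}$, and there $\partial_rV_n=\partial_rv_n+4k_n/r^3\ge1$.
\end{itemize}
In each region, every axial or radial fiber, respectively, meets $T_n$ in a set of length at most $C\varepsilon_n$. By Fubini's theorem,
\[
\int_{B_t(x)}|\eta_n|\,dx\le Ct^4,\qquad\int_{\{r<t\}}|\eta_n|\,dx\le Ct^4+Ck_n^{3/2}\qquad(0<t<b/2).
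\]
The first bound makes $\zeta_n$ uniformly H\"older continuous and uniformly small at infinity. A subsequence converges uniformly to some $\zeta$ with $\|\zeta\|_\infty=1$. The second bound shows that no part of $\eta_n$ concentrates on the axis. Away from the axis $V_n\to v_H-1$ in $C^1$, and $|\nabla v_H|=2b/5$ on $|x|=b$. Hence
\[
-\Delta\zeta=\frac5b\,\zeta\,dS\quad\text{in }\R^5,
\]
where $dS$ is the surface measure on $\{|x|=b\}$. For a spherical harmonic of degree $l$, the normal derivative of the decaying harmonic extension jumps by the factor $(2l+3)/b$. So only $l=1$ can occur in $\zeta$. But $\zeta$ is even under $x\mapsto-x$, so $\zeta=0$, a contradiction.
\end{proof}

\subsection{The global argument}

\begin{proof}[Proof of Theorem \ref{t:curve}]
By Theorem \ref{t:nondeg} and Proposition \ref{p:local}, each thick ring of index one lies on a unique maximal curve of such rings. This curve is parametrized by the flux over an interval $(k_-,k_+)$. By \eqref{dA}, the action increases along it and is bounded on bounded subintervals.

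Suppose that an endpoint $k_\pm$ is finite and positive. Lemma \ref{l:compact} gives a subsequential limit there, which is a ring of index one with $u(0)\ge2$. It is nondegenerate by Theorem \ref{t:nondeg}. By local uniqueness, our curve coincides near $k_\pm$ with the curve that Proposition \ref{p:local} passes through this limit. In particular it converges to the limit. By maximality the limit is not thick, so it has $u(0)=2$.

If $k_-=0$, then the curve tends to Hill's vortex by Lemma \ref{l:compact}. By Lemma \ref{l:hill}, at most one maximal curve has $k_-=0$.

We now show that one does. The level $c(k)$ is nondecreasing, and $v_H(0)=5/2$. By Lemma \ref{l:compact}, there is $k_0\in(0,1)$ such that
\begin{equation}\label{small}
\text{every ring of index one with flux}\le k_0\text{ and action}\le c(1)\text{ is thick.}
\end{equation}
A ground state of flux $k_0$ is therefore thick. If its curve had $k_->0$, the limiting ring at $k_-$ would violate \eqref{small}. So $k_-=0$. We call this curve $(\xi_k)$ and put $k_1=k_+$. Properties (i) and (ii) follow.

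For (iii), let $\xi$ be a ring of index one off the curve. If it is not thick, it is itself the required ring. Otherwise its maximal curve has $k_->0$. The limiting ring at $k_-$ has $u(0)=2$, smaller flux and smaller action.
\end{proof}

\section{Uniqueness of maximizers}\label{s5}

\begin{proof}[Proof of Theorem \ref{t:unique}]
By \eqref{small}, $k_*\ge k_0>0$. Let $0<k<k_*$. By Theorem \ref{t:exist} and Theorem \ref{t:curve}(iii), every ground state of flux $k$ lies on the curve. Thus $k<k_1$, and $\xi_k$ is the only ground state of flux $k$.

We next identify the maximizers of \eqref{FT} for $\lambda=1$, $\mu=P(\xi_k)$ and $\nu=\Gamma(\xi_k)$. Let $\xi$ be admissible with $E(\xi)\ge E(\xi_k)$. The monotonicity of $A_k^*$ in $(P,\Gamma,E)$ gives
\[
A_k^*(\xi)\le A_k^*(\xi_k)=c(k).
\]
So $\xi$ is a dilated translate of $\xi_k$. Since the impulses agree, there is no dilation. Hence the maximizers are exactly the translates of $\xi_k$. By scaling, the corresponding statement holds whenever $\kappa$ equals
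\[
\kappa(k):=P(\xi_k)^3/\Gamma(\xi_k)^5 .
\]

The function $\kappa(k)$ is continuous. A Hill's vortex of radius $R$ has $P=\frac2{15}R^5$ and $\Gamma=\frac23R^3$, so $\kappa(k)\to\kappa_H=9/500$ as $k\to0$. Suppose that $\kappa(k)\le\kappa_H$. Then the Hill's vortex with impulse $P(\xi_k)$ has circulation at most $\Gamma(\xi_k)$. Its core is a ball in $\R^5$, whereas the core of $\xi_k$ avoids the axis. By the strict Riesz inequality it has larger energy than $\xi_k$, contradicting the maximality of $\xi_k$. So $\kappa(k)>\kappa_H$.

Finally, suppose that $\kappa(k)=\kappa(k')$. By the uniqueness just proved, $\xi_k$ is a dilate of $\xi_{k'}$. A ring determines its speed and flux constant, since $\psi=Wy+\gamma$ on $\Sigma$ and $y$ is not constant there. As both rings have $W=1$, the dilation is trivial and $k=k'$. Thus $\kappa(\cdot)$ is an increasing homeomorphism of $(0,k_*)$ onto an interval $(\kappa_H,\kappa_*)$.
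\end{proof}

\section{Stability}\label{s6}

The passage from uniqueness to stability follows the usual compactness scheme \cite{Choi,CQZZ}. We use two known facts, for which see \cite{FT81,Choi}. First, for the data in Theorem \ref{t:stable}, equation \eqref{euler} has a unique global solution, and it conserves $E$, $P$ and the distribution function of $\zeta$. Second,
\begin{equation}\label{EX}
E(f)\le C\,\|f\|_X^{3/2}\,\|f\|_{L^1(\Pi)}^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:stable}]
By scaling we may take $\bar\xi=\xi_k$ with $k<k_*$. Write $\bar P,\bar\Gamma,\bar E$ for its impulse, circulation and energy. Consider initial data converging to $\bar\xi$ in $X$, and let $\zeta_n$ be the corresponding solutions at arbitrary times $t_n$. It suffices to show that a subsequence of $\zeta_n$ converges to $\bar\xi$ in $X$ after translations.

Put $\xi_n=\min(\zeta_n,1)$. Conservation of the distribution function gives $\zeta_n-\xi_n\to0$ in $L^1\cap L^2$. By \eqref{EX} and the conservation laws,
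\[
E(\xi_n)\to\bar E,\qquad\Gamma(\xi_n)\to\bar\Gamma,\qquad\limsup P(\xi_n)\le\bar P .
\]
Since $E(\xi_n)\le\frac12P(\xi_n)\sup v_n$, estimate \eqref{vbound} yields balls of a fixed radius in $\R^5$ on which $\xi_n$ has mass at least $c>0$. By axisymmetry and the bound on $P$, their centers stay within a bounded distance of the axis. After axial translations, a subsequence converges weakly-$*$ to some $\xi\ne0$.

Let $\xi_n'=\xi_n\one_{\{|x|<R_n\}}$, where $R_n\to\infty$ so slowly that $P(\xi_n')\to P(\xi)$, and let $\xi_n''=\xi_n-\xi_n'$. The sequence $\xi_n'$ is tight in $\R^5$. The Newtonian potential of $\xi_n''$ is bounded and tends to $0$ locally uniformly. Hence $E(\xi_n')\to E(\xi)$, and the interaction energy of the two parts tends to $0$. Let $P'',\Gamma'',E''$ be subsequential limits of the impulse, circulation and energy of $\xi_n''$. Then
\[
P(\xi)+P''\le\bar P,\qquad\Gamma(\xi)+\Gamma''\le\bar\Gamma,\qquad E(\xi)+E''=\bar E .
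\]
Consequently, for all $s>0$,
\[
A_k\big(\xi(\cdot/s)\big)+\big(P''s^5+k\Gamma''s^3-E''s^7\big)\le A_k\big(\bar\xi(\cdot/s)\big)\le c(k).
\]

Suppose that $E''>0$. Then each of the two terms on the left has maximum at least $c(k)$, and each is positive up to its maximum point. At the smaller of the two maximum points their sum exceeds $c(k)$, which is impossible. So $E''=0$. It follows that $A_k^*(\xi)\le c(k)$ and $E(\xi)=\bar E$. By Theorem \ref{t:unique}, $\xi$ is a translate of $\bar\xi$, and we may assume that $\xi=\bar\xi=\one_\Omega$.

Lower semicontinuity now gives $P(\xi_n)\to\bar P$, and hence $P(\zeta_n-\xi_n)\to0$. Finally, since $0\le\xi_n\le1$,
\[
\int_\Pi(1+y)|\xi_n-\bar\xi|=\int_\Pi(1+y)(\xi_n-\bar\xi)+2\int_\Omega(1+y)(1-\xi_n)\longrightarrow0 .
\]
As $|\xi_n-\bar\xi|\le1$, the convergence also holds in $L^2$. Therefore $\zeta_n\to\bar\xi$ in $X$.
\end{proof}

\begin{thebibliography}{99}
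\small
\bibitem{AJQZ} K. Abe, I.-J. Jeong, G. Qin, W. Zhan, \emph{A variational family of traveling vortex dipoles: transition, uniqueness, and stability}, arXiv:2609.17962.
\bibitem{AF86} C. J. Amick, L. E. Fraenkel, \emph{The uniqueness of Hill's spherical vortex}, Arch. Rational Mech. Anal. 92 (1986), 91--119.
\bibitem{AF88} C. J. Amick, L. E. Fraenkel, \emph{The uniqueness of a family of steady vortex rings}, Arch. Rational Mech. Anal. 100 (1988), 207--241.
\bibitem{AT} C. J. Amick, R. E. L. Turner, \emph{A global branch of steady vortex rings}, J. Reine Angew. Math. 384 (1988), 1--23.
\bibitem{CLQZZ} D. Cao, S. Lai, G. Qin, W. Zhan, C. Zou, \emph{Uniqueness and stability of steady vortex rings for 3D incompressible Euler equation}, Math. Ann. 394 (2026), Paper No. 9.
\bibitem{CQYZZ} D. Cao, G. Qin, W. Yu, W. Zhan, C. Zou, \emph{Existence, uniqueness and stability of steady vortex rings of small cross-section}, arXiv:2201.08232.
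\bibitem{CQZZ} D. Cao, G. Qin, W. Zhan, C. Zou, \emph{Remarks on orbital stability of steady vortex rings}, Trans. Amer. Math. Soc. 376 (2023), 3377--3395.
\bibitem{CWW} D. Cao, G. Wang, Y. Wang, \emph{Boundary regularity, finiteness and stability of energy-maximizing vortex patches}, arXiv:2611.19694.
\bibitem{Choi} K. Choi, \emph{Stability of Hill's spherical vortex}, Comm. Pure Appl. Math. 77 (2024), 52--138.
\bibitem{DMW} M. del Pino, M. Musso, J. Wei, \emph{Nondegeneracy of the Sadovskii vortex}, arXiv:2609.13362.
\bibitem{Fra70} L. E. Fraenkel, \emph{On steady vortex rings of small cross-section in an ideal fluid}, Proc. Roy. Soc. London Ser. A 316 (1970), 29--62.
\bibitem{FB74} L. E. Fraenkel, M. S. Berger, \emph{A global theory of steady vortex rings in an ideal fluid}, Acta Math. 132 (1974), 13--51.
\bibitem{FL} R. L. Frank, E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013), 261--318.
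\bibitem{FT81} A. Friedman, B. Turkington, \emph{Vortex rings: existence and asymptotic estimates}, Trans. Amer. Math. Soc. 268 (1981), 1--37.
\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. 84 (1994), 13--19.
\bibitem{Lok} E. Lokharu, \emph{A sharp version of the Benjamin and Lighthill conjecture for steady waves with vorticity}, J. Fluid Mech. 926 (2021).
\bibitem{MW} R. Monneau, G. S. Weiss, \emph{An unstable elliptic free boundary problem arising in solid combustion}, Duke Math. J. 136 (2007), 321--341.
\bibitem{Ni} W.-M. Ni, \emph{On the existence of global vortex rings}, J. Analyse Math. 37 (1980), 208--247.
\bibitem{No72} J. Norbury, \emph{A steady vortex ring close to Hill's spherical vortex}, Proc. Cambridge Philos. Soc. 72 (1972), 253--284.
\bibitem{No73} J. Norbury, \emph{A family of steady vortex rings}, J. Fluid Mech. 57 (1973), 417--431.
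\bibitem{QZ} G. Qin, W. Zhan, \emph{Global continuation of Norbury vortex rings}, arXiv:2611.39903.
\bibitem{RS} R.-O. Radu, N. Stevenson, \emph{Smooth and swirling steady vortex rings near the Hill--Norbury family}, arXiv:2609.22513.
\end{thebibliography}

\end{document}
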